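# Short proofs of the Chern–Simons–Yang–Mills expansion of the spectral action and of two companion theorems

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of van Nuland and van Suijlekom that expands the fluctuated spectral action in Chern–Simons and Yang–Mills terms. Universal forms are represented by $2\times2$ matrices over a Banach algebra with a trace. In this representation $1-F$ factorizes, and both the expansion and its convergence follow by summing geometric series. We also give short, independent proofs of the two other main results of van Nuland's thesis, on spectral shift functions and on strict deformation quantization.

## 1. Introduction

The spectral action $\operatorname{Tr}f(D)$ of [CC97] becomes a gauge theory when $D$ is perturbed by an inner fluctuation. The main theorem of [vN], namely Theorem 3.4.1, which first appeared in [NS1], describes this gauge theory to all orders. We first recall the objects involved.

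Let $(\mathcal A,\mathcal H,D)$ be an $s$-summable spectral triple, $s\in\mathbb N$. Thus $D$ is self-adjoint with $(D-i)^{-1}\in\mathcal S^s$, and every element $a$ of the unital \*-algebra $\mathcal A\subseteq\mathcal B(\mathcal H)$ preserves $\operatorname{dom}D$ and has $[D,a]$ bounded. To a universal one-form $A=\sum_ja_jdb_j$ one associates
$$V=\pi_D(A)=\sum_ja_j[D,b_j],\quad F_t=t\,dA+t^2A^2,\quad F=F_1,\quad \mathrm{cs}_{2k-1}(A)=\int_0^1AF_t^{k-1}\,dt.$$
In terms of the multiple operator integral (2) below, put
$$\begin{aligned}
\langle V_1,\dots,V_n\rangle&=\sum_{j=1}^n\operatorname{Tr}T^{D,\dots,D}_{f^{[n]}}(V_j,\dots,V_n,V_1,\dots,V_{j-1}),\\
\phi_n(a_0,\dots,a_n)&=\langle a_0[D,a_1],[D,a_2],\dots,[D,a_n]\rangle,\\
\psi_n(a_0,\dots,a_n)&=\phi_n(a_0,\dots,a_n)-\tfrac12\phi_{n+1}(1,a_0,\dots,a_n).
\end{aligned}$$
We write $\int_{\phi_n}a_0da_1\cdots da_n=\phi_n(a_0,\dots,a_n)$, and likewise for $\psi_n$.

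Let $u(x)=x-i$. The class $\mathcal E_s^\gamma$ consists of the smooth $f$ for which there is a $C_f\geq1$ with
$$\big\|\widehat{(fu^m)^{(n)}}\big\|_1\le C_f^{n+1}\,n!^\gamma\qquad(0\le m\le s,\ n\ge0).$$
The theorem says that for $f\in\mathcal E^\gamma_s$, $\gamma<1$, and self-adjoint $V$,
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\sum_{k=1}^\infty\Big(\int_{\psi_{2k-1}}\mathrm{cs}_{2k-1}(A)+\frac1{2k}\int_{\phi_{2k}}F^k\Big),\tag{1}$$
with absolute convergence.

**Prior results.** Connes and Chamseddine [CC06] treated the scale-invariant part of the action in dimension at most four. The proof of (1) in [NS1, vN] rewrites each Taylor coefficient as a sum of words in $A$ and $dA$, and regroups these words. Since $\int_\phi$ is not a trace, correction terms appear, which are removed by an induction on the degree. Convergence then requires a separate count and estimate of the leftover words. The review [NS2] refers back to this proof, and we know of no other.

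**Methods.** We use a genuine trace $\tau$ and a multiplicative representation $\rho$ of forms, for which
$$1-\rho(F_t)=\begin{pmatrix}(1-tX)(1+tY)&0\\0&(1+tY)(1-tX)\end{pmatrix}.$$
This factorization replaces the enumeration of words, the correction terms and the remainder estimate.

Several of the ingredients are known.

- Representing $da$ by a commutator goes back to Connes [Co]. The use of pairs of homomorphisms, and of traces on the algebra generated by their differences, is due to Cuntz [Cu] and Connes–Cuntz [CoCu].
- Conjugation by $D$ and the logarithm of $1+VD^{-1}$ occur in [CC06]. Transgression along $tA$ in cyclic cohomology occurs in Quillen's work [Q].
- Contour formulas for the bracket appear, under additional assumptions, in [vS, NS1].
- Lemma 2.2 is a contour version of the insertion of resolvents in [Sk, NS1].

**Structure.** Sections 2–4 prove (1) from the definitions, using only textbook facts. The thesis has two further results that it calls main, [vN, Theorems 2.3.1 and 5.3.1]. We prove them in Sections 5 and 6, which are not needed for (1).

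**Notations.** We write $\mathcal S^p$ for the Schatten classes and $\|\cdot\|_p$ for their norms. Fourier transforms are normalized by $h(x)=\int\hat h(t)e^{itx}dt$. We use the standard fact that if a bounded sequence $S_N$ converges strongly to $S$ and $B\in\mathcal S^p$, then $S_NB\to SB$ and $BS_N^*\to BS^*$ in $\mathcal S^p$.

## 2. Multiple operator integrals as contour integrals

For self-adjoint $H_j$, bounded $V_j$, and $h\in C^n$ with $\widehat{h^{(n)}}\in L^1$, the multiple operator integral is the strong integral
$$T^{H_0,\dots,H_n}_{h^{[n]}}(V_1,\dots,V_n)=\int_{\Delta_n}\int_{\mathbb R}e^{it\theta_0H_0}V_1e^{it\theta_1H_1}\cdots V_ne^{it\theta_nH_n}\,\widehat{h^{(n)}}(t)\,dt\,d\theta.\tag{2}$$
Here $\Delta_n$ is the standard simplex, of mass $1/n!$. For scalars $H_j=x_j$ and $V_j=1$, this is the divided difference $h^{[n]}(x_0,\dots,x_n)$, by the Hermite–Genocchi formula.

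Fix $r>0$. Let $\mathcal O_m$ be the space of functions that are holomorphic and $O((1+|z|)^{-m})$ on some strip $|\operatorname{Im}z|<r'$ with $r'>r$. In Sections 2–4 we fix $f\in\mathcal E_s^\gamma$ with $\gamma<1$.

**Lemma 2.1.** *For every $r>0$ we have $f,f'\in\mathcal O_s$.*

*Proof.* For $m\le s$ and every $r'>0$,
$$\int e^{r'|t|}\,|\widehat{fu^m}(t)|\,dt\le C_f\sum_{n\geq0}(C_fr')^n\,n!^{\gamma-1}<\infty.$$
Hence $f$ is entire and $fu^s$ is bounded on every horizontal strip. Cauchy's estimate gives the claim for $f'$. ∎

Let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Im}z|\le r$, and put $R=R(z)=(z-D)^{-1}$ for $z\in\Gamma$. By the spectral theorem,
$$\|R\|\le\frac1r,\qquad\int_\Gamma\|R\xi\|^2\,|dz|=\int_\Gamma\|R^*\xi\|^2\,|dz|=\frac{2\pi}r\|\xi\|^2.$$
For $h\in\mathcal O_0$ define $I_h(\,)=h(D)$ and, for $n\ge1$,
$$I_h(V_1,\dots,V_n)=\frac1{2\pi i}\int_\Gamma h(z)\,RV_1R\cdots V_nR\,dz.$$
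By Cauchy–Schwarz applied to the two outer resolvents, each matrix coefficient is an absolutely convergent integral, and
$$\|I_h(V_1,\dots,V_n)\|\le r^{-n}\sup_{|\operatorname{Im}z|\le r}|h(z)|\ \prod_j\|V_j\|.\tag{3}$$
For $h\in\mathcal O_1$ and any self-adjoint $H$, Cauchy's formula and Fubini's theorem give, weakly,
$$h(H)=\frac1{2\pi i}\int_\Gamma h(z)(z-H)^{-1}dz.\tag{4}$$

Let $P_N=1_{[-N,N]}(D)$, a finite-rank projection. For bounded $W$ we write $W^{(N)}=P_NWP_N$.

**Lemma 2.2.** *Let $h\in\mathcal O_s$. There is a constant $C$ such that, for all $n\ge0$ and all bounded $V_0,\dots,V_n$,*
$$\|I_h(V_1,\dots,V_n)\|_1\le Cr^{-n}\prod_{j=1}^n\|V_j\|.$$
*Moreover, as $N\to\infty$,*
$$\operatorname{Tr}\big(V_0^{(N)}I_h(V_1^{(N)},\dots,V_n^{(N)})\big)\to\operatorname{Tr}\big(V_0I_h(V_1,\dots,V_n)\big).$$

*Proof.* Put $U=(i-D)^{-1}\in\mathcal S^s$. Substitute $R=U-u(z)RU$ for the last resolvent. For $g\in\mathcal O_1$ this gives
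$$I_g(V_1,\dots,V_n)=I_g(V_1,\dots,V_{n-1})V_nU-I_{gu}(V_1,\dots,V_n)U.$$
For $n=1$ we used (4), and for $n=0$ the identity holds without its first term.

After $s$ such steps, $I_h(V_1,\dots,V_n)$ is a sum of at most $2^s$ terms
$$\pm I_{hu^{s-k}}(V_1,\dots,V_{n-k})\,B_1\cdots B_s,\qquad 0\le k\le\min(s,n).$$
Here $k$ of the factors $B_i$ are $V_{n-k+1}U,\dots,V_nU$, and the others equal $U$. The bound follows from (3) and Hölder's inequality.

Now replace every $V_j$ by $V_j^{(N)}$ and let $N\to\infty$. The factor $I_{hu^{s-k}}(\cdots)$ stays bounded and converges weakly, by dominated convergence. The product $B_1\cdots B_sV_0$ converges in $\mathcal S^1$. Hence the traces converge. ∎

**Proposition 2.3.** *For $n\geq1$ and bounded $V_1,\dots,V_n$,*
$$\langle V_1,\dots,V_n\rangle=\operatorname{Tr}\big(V_1I_{f'}(V_2,\dots,V_n)\big)=\operatorname{Tr}\Big(\frac1{2\pi i}\int_\Gamma f'(z)\,V_1R\cdots V_nR\,dz\Big).\tag{5}$$
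*If $V$ is self-adjoint and $\|V\|<r$, then*
$$\operatorname{Tr}\big(f(D+V)-f(D)\big)=\sum_{n\ge1}\frac1n\langle\underbrace{V,\dots,V}_{n}\rangle.\tag{6}$$

*Proof.* Suppose first that $V_j=V_j^{(N)}$ for all $j$, so that we are dealing with matrices. In an eigenbasis of $D$, Cauchy's formula for divided differences shows that
$$I_f(V_1,\dots,V_n)=T^{D,\dots,D}_{f^{[n]}}(V_1,\dots,V_n).$$
Both sides converge weakly as the compressions are removed, so this holds for all bounded $V_j$.

For matrices, $R'=-R^2$ gives
$$-\frac d{dz}\operatorname{Tr}(V_1R\cdots V_nR)=\sum_{j=1}^n\operatorname{Tr}(RV_jR\cdots V_nRV_1R\cdots V_{j-1}R).$$
Multiplying by $f$ and integrating by parts yields the first equality of (5). Lemma 2.2 extends it to all bounded $V_j$. The second equality is the definition of $I_{f'}$, or (4) if $n=1$.

Finally, insert $(z-D-V)^{-1}=\sum_{n\ge0}R(VR)^n$ in (4). The estimate leading to (3) permits termwise integration, so $f(D+V)=\sum_{n\ge0}I_f(V,\dots,V)$. This series converges in $\mathcal S^1$ by Lemma 2.2, and taking traces gives (6). ∎

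## 3. A trace and a representation of universal forms

Let $\mathcal R_0$ be the algebra of operator-valued functions on $\Gamma$ spanned by the words $V_1R\cdots V_nR$ with $n\ge1$. Give such a word the weight $r^{-n}\prod_j\|V_j\|$. Let $\|W\|_r$ be the infimum of the total weight over all ways of writing $W$ as a finite sum of words. This is submultiplicative, and it is a norm because it dominates the supremum norm.

Define
$$\tau(W)=\operatorname{Tr}\Big(\frac1{2\pi i}\int_\Gamma f'(z)W(z)\,dz\Big).$$
By (5), $\tau(V_1R\cdots V_nR)=\langle V_1,\dots,V_n\rangle$. The bracket is cyclic by definition, so $\tau$ is a trace. It is bounded for $\|\cdot\|_r$ by (5) and Lemma 2.2. Complete $\mathcal R_0$, adjoin a unit, and set $\tau(1)=0$. We obtain a unital Banach algebra $\mathcal R$ with a continuous trace $\tau$.

For $a\in\mathcal A$ put
$$q(a)=[D,a]R,\qquad\sigma(a)=a-q(a)=(z-D)\,a\,(z-D)^{-1}.$$
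Since $\mathcal A$ preserves $\operatorname{dom}D$, the map $\sigma$ is a unital homomorphism into the operator-valued functions on $\Gamma$. Set
$$\rho(a)=\begin{pmatrix}a&0\\0&\sigma(a)\end{pmatrix},\qquad\rho(da)=\left[\rho(a),\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right]=\begin{pmatrix}0&q(a)\\q(a)&0\end{pmatrix}.$$
A commutator satisfies the Leibniz rule, so $\rho$ extends to an algebra homomorphism on the universal forms $\Omega^\bullet(\mathcal A)$.

**Lemma 3.1.** *Let $\omega$ be a form of degree $n\ge1$. Then $\rho(\omega)\in M_2(\mathcal R_0)$, and*
$$\int_{\phi_n}\omega=\tau\big(\rho(\omega)_{11}\big)\quad(n\text{ even}),\qquad\int_{\psi_n}\omega=\tfrac12\tau\big(\rho(\omega)_{12}+\rho(\omega)_{21}\big)\quad(n\text{ odd}).$$

*Proof.* Take $\omega=a_0da_1\cdots da_n$ and put $w=q(a_1)\cdots q(a_n)$. Then
$$\rho(\omega)=\begin{pmatrix}a_0w&0\\0&a_0w-q(a_0)w\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}^n.$$
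Now use $\tau(a_0w)=\phi_n(a_0,\dots,a_n)$ and $\tau(q(a_0)w)=\phi_{n+1}(1,a_0,\dots,a_n)$. ∎

## 4. Expansion of the spectral action

**Theorem 4.1** ([vN, Theorem 3.4.1]). *Let $(\mathcal A,\mathcal H,D)$ be an $s$-summable spectral triple and $f\in\mathcal E_s^\gamma$ with $0<\gamma<1$. If $A\in\Omega^1(\mathcal A)$ and $V=\pi_D(A)$ is self-adjoint, then (1) holds and its series converges absolutely.*

*Proof.* Write $A=\sum_ja_jdb_j$ and put
$$X=VR,\qquad Y=X-\sum_j[D,a_j]R\,[D,b_j]R.$$
Choose $r>0$ with $r\ge2\|V\|$ and $r^2\ge4\sum_j\|[D,a_j]\|\,\|[D,b_j]\|$. Then $\|X\|_r\le\frac12$, $\|X-Y\|_r\le\frac14$ and $\|Y\|_r\le\frac34$. Hence, for $t\in[0,1]$, the elements
$$L=1-tX,\qquad M=1+tY$$
are invertible in $\mathcal R$.

From the definition of $\rho$,
$$\rho(A)=\begin{pmatrix}0&X\\Y&0\end{pmatrix},\qquad\rho(dA)=\begin{pmatrix}X-Y&0\\0&X-Y\end{pmatrix}.$$
Therefore
$$\rho(F_t)=\begin{pmatrix}t(X-Y)+t^2XY&0\\0&t(X-Y)+t^2YX\end{pmatrix}=\begin{pmatrix}1-LM&0\\0&1-ML\end{pmatrix},$$
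and both diagonal entries have norm at most $\frac58$.

Lemma 3.1, the trace property, and $\frac d{dt}(1-LM)=XM-LY$ give
$$\begin{aligned}
c_k(t)&:=\int_{\psi_{2k-1}}AF_t^{k-1}=\tfrac12\tau\big(X(1-ML)^{k-1}+Y(1-LM)^{k-1}\big),\\
y_k(t)&:=\frac1{2k}\frac d{dt}\int_{\phi_{2k}}F_t^k=\tfrac12\tau\big((XM-LY)(1-LM)^{k-1}\big).
\end{aligned}$$
Both are $O((5/8)^k)$ uniformly in $t$. The $k$-th term of (1) is $\int_0^1(c_k+y_k)\,dt$. So the series converges absolutely, and it may be summed under the integral.

We sum the geometric series. Since $X$ commutes with $L$ and $X+Y=XM+LY$,
$$\begin{aligned}
2\sum_kc_k&=\tau\big(XL^{-1}M^{-1}+YM^{-1}L^{-1}\big)=\tau\big(L^{-1}(X+Y)M^{-1}\big)=\tau(XL^{-1})+\tau(YM^{-1}),\\
2\sum_ky_k&=\tau\big((XM-LY)M^{-1}L^{-1}\big)=\tau(XL^{-1})-\tau(YM^{-1}).
\end{aligned}$$
The right-hand side of (1) is therefore
$$\int_0^1\tau\big(X(1-tX)^{-1}\big)\,dt=\sum_{n\ge1}\frac{\tau(X^n)}n=\sum_{n\ge1}\frac1n\langle V,\dots,V\rangle.$$
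By (6), this is the left-hand side. ∎

**Remark 4.2.** The proof also sums the two series separately. They equal $-\frac12\tau\log(1-X)\pm\frac12\tau\log(1+Y)$, with the plus sign for Chern–Simons and the minus sign for Yang–Mills. For $\gamma=1$, Lemma 2.1 remains valid when $r<1/C_f$, so the same proof gives (1) for small $A$.

## 5. Existence of the spectral shift function

Fix $n\in\mathbb N$ and a self-adjoint operator $H$ in a separable Hilbert space. For bounded self-adjoint $V$ put $\tilde V=V(H-i)^{-1}$ and
$$\operatorname{Rem}_m(h,V)=h(H+V)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{dt^k}h(H+tV)\Big|_{t=0}.$$
The class $\mathfrak W_n$ consists of the $f\in C^n$ with $\widehat{f^{(k)}u^k}\in L^1$ for $0\le k\le n$ and $f^{(k)}u^{k-1}\in L^1$ for $1\le k\le n$. It contains $C_c^\infty$. Since $\widehat{u^{-1}}\in L^1$, every $f^{(k)}u^j$ with $0\le j\le k\le n$ has an integrable Fourier transform. In particular, $\mathfrak W_n$ is closed under complex conjugation. We write $c_n$ for constants depending only on $n$.

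**Theorem 5.1.** *If $\tilde V\in\mathcal S^n$, there is a real-valued function $\eta$ such that, for all $f\in\mathfrak W_n$,*
$$\operatorname{Tr}\operatorname{Rem}_n(f,V)=\int f^{(n)}\eta\,dx,\qquad\text{and}\qquad\int\frac{|\eta(x)|\,dx}{(1+|x|)^n}\le c_n(1+\|V\|)\|\tilde V\|_n^n.$$
*The trace formula determines $\eta\in L^1_{\rm loc}$ up to a polynomial of degree less than $n$.*

This contains [vN, Theorem 2.3.1], taken from [NSk], which has the exponent $n+\epsilon$ in the weight. For $n=1$ the present weight is known; see [AP]. The proof in [NSk], followed also in [CNP], establishes two different trace formulas and compares them. We use a single Lipschitz estimate, obtained by differentiating in the perturbation as in the first-order argument of [BS].

We need three earlier results, all of which precede [NSk].

- **(a)** [ACDS, Lemma 4.3]. Let $\varphi=\int\prod_ja_j(x_j,\omega)\,d\nu(\omega)$, with bounded measurable $a_j$ and a finite measure $\nu$. Then $\int a_0(H_0,\omega)V_1\cdots V_ma_m(H_m,\omega)\,d\nu(\omega)$ does not depend on the chosen representation of $\varphi$.
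- **(b)** [PSS, Theorem 5.3], [ST, Theorem 4.3.10]. If $\widehat{h^{(p)}}\in L^1$, $1<\alpha,\alpha_j<\infty$ and $1/\alpha=\sum_j1/\alpha_j$, then
$$\|T^{H_0,\dots,H_p}_{h^{[p]}}(B_1,\dots,B_p)\|_\alpha\le c\,\|h^{(p)}\|_\infty\prod_j\|B_j\|_{\alpha_j},$$
with $c$ depending only on the exponents.
- **(c)** [PSS, Theorem 1.1]. If $V$ has finite rank, the trace formula holds for all $f\in C_c^\infty$ with some $\eta\in L^1$.

**Lemma 5.2.** *Let $V,W$ be self-adjoint with $\|V\|,\|W\|\le a$ and $\|\tilde V\|_n,\|\tilde W\|_n\le b$. For $f\in\mathfrak W_n$ the remainders are trace class, and*
$$\big|\operatorname{Tr}\operatorname{Rem}_n(f,V)-\operatorname{Tr}\operatorname{Rem}_n(f,W)\big|\le c_n(1+a)\,b^{n-1}\|\tilde V-\tilde W\|_n\,\|f^{(n)}u^n\|_\infty.$$

*Proof.* Iterating Duhamel's formula gives
$$\operatorname{Rem}_m(h,V)=T^{H+V,H,\dots,H}_{h^{[m]}}(V,\dots,V)$$
whenever $\widehat{h^{(k)}}\in L^1$ for all $k\le m$.

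We insert weights as in [NSk]. Write $h[I]$ for the divided difference at the points $(x_j)_{j\in I}$, with $h[\emptyset]=0$. The Leibniz rule reads $u(x_j)h[I]=(hu)[I]-h[I\setminus\{j\}]$ for $j\in I$. Hence, for $J\subseteq I$,
$$h[I]=\prod_{j\in J}u(x_j)^{-1}\sum_{K\subseteq J}(-1)^{|K|}\big(hu^{|J|-|K|}\big)[I\setminus K].$$

Take $h=f$, $I=\{0,\dots,n\}$ and $J=I\setminus\{0\}$. By (a), $\operatorname{Rem}_n(f,V)$ is a sum of $2^n$ terms
$$\pm T^{H+V,H,\dots,H}_{(fu^p)^{[p]}}(\tilde V^{j_1},\dots,\tilde V^{j_p})\,\tilde V^{j_{p+1}},\qquad\textstyle\sum j_i=n.\tag{7}$$
Take instead $h=f'$ and $I=J=\{0,\dots,n-1\}$. Then $\operatorname{Rem}_{n-1}(f',V)$ is a sum of $2^n-1$ terms
$$\pm(H+V-i)^{-1}\tilde V^{j_0}\,T^{H',H,\dots,H}_{(f'u^{p+1})^{[p]}}(\tilde V^{j_1},\dots,\tilde V^{j_p})\,\tilde V^{j_{p+1}},\qquad\textstyle\sum j_i=n-1.\tag{8}$$
In both formulas $j_1,\dots,j_p\ge1$. In (8), $H'=H+V$ if $j_0=0$, and $H'=H$ otherwise. By (2) and Hölder's inequality, the terms (7) are trace class.

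*Reduction to finite rank.* We use the approximation of [NSk]. With $E_k=1_{[-k,k]}(H)$ we have $E_kVE_k=E_k\tilde V(H-i)E_k\in\mathcal S^n$. Truncate its eigenvalue expansion to obtain a finite-rank self-adjoint $V_k$ within $1/k$ of it in $\mathcal S^n$. Then $\|V_k\|\le\|V\|$, $V_k\to V$ strongly, and $\tilde V_k\to\tilde V$ in $\mathcal S^n$.

By Duhamel's formula, $e^{it(H+V_k)}\to e^{it(H+V)}$ strongly. So (7), (2) and dominated convergence give $\operatorname{Tr}\operatorname{Rem}_n(f,V_k)\to\operatorname{Tr}\operatorname{Rem}_n(f,V)$. We may thus assume that $V$ and $W$ have finite rank.

*The estimate.* Let $S$ range over the real span of $V$ and $W$, and put $Z=V-W$. By Duhamel's formula, $S\mapsto e^{it(H+S)}-e^{itH}$ is smooth in trace norm, with derivatives of order $k\geq 1$ of size $O(|t|^k)$. Its trace has directional derivative $it\operatorname{Tr}(Ze^{it(H+S)})$. Integrating against $\hat f$ shows that $S\mapsto f(H+S)-f(H)$ is $C^n$ in trace norm, and
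$$\partial_Z\operatorname{Tr}\big(f(H+S)-f(H)\big)=\operatorname{Tr}\big(Zf'(H+S)\big).$$
The derivative of an $n$-th Taylor remainder is the $(n-1)$-th Taylor remainder of the derivative. Therefore
$$\partial_Z\operatorname{Tr}\operatorname{Rem}_n(f,S)=\operatorname{Tr}\big(Z\operatorname{Rem}_{n-1}(f',S)\big).\tag{9}$$

Let $S$ lie on the segment from $W$ to $V$. The resolvent identity gives $\|Z(H+S-i)^{-1}\|_n\le(1+a)\|\tilde Z\|_n$. Insert (8), with $S$ in place of $V$, into (9). For $p\ge1$ we can apply (b) with $\alpha_i=n/j_i$, because $1\le j_1+\dots+j_p\le n-1$. For $p=0$ we use the operator norm. Thus the absolute value of (9) is at most
$$c_n(1+a)\,b^{n-1}\|\tilde Z\|_n\max_{0\le p<n}\|(f'u^{p+1})^{(p)}\|_\infty.$$

Each $(f'u^{p+1})^{(p)}$ is a linear combination of the functions $f^{(k)}u^k$ with $1\le k\le n$. For $1\le k<n$, integrating $f^{(k+1)}$ from $x$ to $+\infty$ if $x\ge0$, and to $-\infty$ if $x<0$, gives
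$$\|f^{(k)}u^k\|_\infty\le c_n\|f^{(k+1)}u^{k+1}\|_\infty.$$
So the maximum is at most $c_n\|f^{(n)}u^n\|_\infty$. Integrating (9) along the segment proves the lemma. ∎

*Proof of Theorem 5.1.* The functions $f^{(n)}u^n$ form a subspace of $C_0(\mathbb R)$. By Lemma 5.2 with $W=0$, and the Hahn–Banach and Riesz theorems, there is a complex measure $\mu$ with
$$\operatorname{Tr}\operatorname{Rem}_n(f,V)=\int f^{(n)}u^n\,d\mu,\qquad\|\mu\|\le c_n(1+\|V\|)\|\tilde V\|_n^n.$$
Taking $W=V_k$ instead, we represent $\operatorname{Tr}\operatorname{Rem}_n(f,V)-\operatorname{Tr}\operatorname{Rem}_n(f,V_k)$ in the same way by measures $\nu_k$ with $\|\nu_k\|\to0$.

Let $\eta_k$ be the function that (c) provides for $V_k$. The distribution $u^n(\mu-\nu_k)-\eta_k$ has vanishing $n$-th derivative, so it is a polynomial. Hence $\mu-\nu_k$ is absolutely continuous, and so is its norm limit $\mu$.

Put $\eta=\operatorname{Re}(u^n\,d\mu/dx)$. It satisfies the required bound. For real $f$ the trace is real, so the trace formula holds for real $f$, and by linearity for all $f\in\mathfrak W_n$. Finally, the difference of two solutions has vanishing $n$-th distributional derivative, which gives uniqueness. ∎

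## 6. Strict deformation quantization

We recall the setting of [vN, Chapter 5] and [vN2]. A lattice $l$ is a finite set of non-crossing oriented segments in Euclidean space. Lattices form a directed set, in which $l\le m$ if $m$ arises from $l$ by adding and subdividing edges. The phase space of $l$ is $(\mathbb T^n)^l\times(\mathbb R^n)^l$, with points $(q,v)$. The projection from the phase space of $m$ to that of $l$ forgets the added edges. Over the pieces of each edge of $l$, it sums the $q$'s and takes the length-weighted mean of the $v$'s.

Put $\Lambda_l=(\mathbb Z^n)^l$ and $e_b(q)=e^{2\pi ib\cdot q}$. The Poisson \*-algebra $\mathcal A_0^l$ consists of the finite sums
$$f=\sum_{b\in\Lambda_l}e_b\otimes h_b,\qquad\text{with bracket}\quad\{f,g\}=\partial_vf\cdot\partial_qg-\partial_qf\cdot\partial_vg.$$
Each $h_b$ is a linear combination of functions $e^{i\xi\cdot v}\chi(Pv)$, where $P$ is an orthogonal projection and $\chi$ is a function on its range with $\hat\chi\in C_c^\infty$. These coefficients form a translation-invariant algebra, and they are bounded together with all their derivatives. The classical algebra $\mathcal A_0^\infty$ is the direct limit of the $\mathcal A_0^l$, with the supremum norm.

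Pullback embeds $\Lambda_l$ in $\Lambda_m$ by repeating the value of an edge on its pieces and putting $0$ on added edges. The direct limit of the spaces $L^2((\mathbb T^n)^l)$ is therefore $\ell^2(\Lambda)$, where $\Lambda=\bigcup_l\Lambda_l$. We denote its standard basis by $(\delta_a)$. Taking means over the edges of $l$ defines an additive map $p_l:\Lambda\to(\mathbb R^n)^l$ with $p_l(b)=b$ on $\Lambda_l$.

In this basis the quantization map of [vN] is, for $\hbar\ne0$,
$$Q_\hbar(e_b\otimes h)\,\delta_a=h\big(2\pi\hbar(p_l(a)+\tfrac12b)\big)\,\delta_{a+b}.\tag{10}$$
There it is defined after passing to a sufficiently fine lattice. Formula (10) is unchanged under refinement, so it holds on all of $\mathcal A_0^l$. We put $Q_0=\mathrm{id}$.

**Theorem 6.1** ([vN, Theorem 5.3.1]). *The maps $Q_\hbar$, $\hbar\in[-1,1]$, form a strict deformation quantization of $\mathcal A_0^\infty$. That is, each $Q_\hbar$ is linear, injective and \*-preserving, its range is a \*-algebra, and for all $f,g\in\mathcal A_0^\infty$:*

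1. *$\|Q_\hbar(f)Q_\hbar(g)-Q_\hbar(fg)\|\to0$ as $\hbar\to0$;*
2. *$\|(-i\hbar)^{-1}[Q_\hbar(f),Q_\hbar(g)]-Q_\hbar(\{f,g\})\|\to0$ as $\hbar\to0$;*
3. *$\hbar\mapsto\|Q_\hbar(f)\|$ is continuous.*

Most of the original proof concerns condition 3, with separate geometric constructions at $\hbar=0$ and at $\hbar\neq0$. We treat all $\hbar$ at once in the Fourier basis. Localization to boxes was used in [NSt] for $\hbar\to0$ on a fixed lattice, and localization is a familiar route to spectral continuity for magnetic operators; compare [CP]. The product below is the usual Moyal–Rieffel product [Ri].

*Proof.* Fix $l$. Cut every edge into $N$ equal pieces, and let $a$ carry the value $b_e$ on one piece of each edge $e$ and $0$ on the others. Then $p_l(a)=b/N$, so $p_l(\Lambda)$ is dense. By (10), this gives injectivity.

Formula (10) also shows that $Q_\hbar(f)^*=Q_\hbar(\bar f)$ and $\|Q_\hbar(f)\|\le\sum_b\|h_b\|_\infty$. For $f=e_b\otimes h$ and $g=e_c\otimes k$ on a common lattice, it gives
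$$Q_\hbar(f)Q_\hbar(g)=Q_\hbar\big(e_{b+c}\otimes h(\cdot+\pi\hbar c)\,k(\cdot-\pi\hbar b)\big).$$
Hence the range is a \*-algebra. By Taylor's formula, the function quantized on the right is $fg-\frac{i\hbar}2\{f,g\}+e_{b+c}\otimes O(\hbar^2)$, uniformly in $v$. Conditions 1 and 2 follow by bilinearity.

For condition 3, let $f=\sum_be_b\otimes h_b\in\mathcal A_0^l$ and identify $\Lambda_l$ with $\mathbb Z^d$. For $v\in\mathbb R^d$ define an operator on $\ell^2(\mathbb Z^d)$ by
$$K_{\hbar,v}\,\delta_c=\sum_bh_b\big(v+2\pi\hbar(c+\tfrac12b)\big)\,\delta_{c+b}.$$
It is norm continuous in $v$. For $\hbar\ne0$, the operator $Q_\hbar(f)$ is the direct sum, over the cosets $a+\Lambda_l$, of the operators $K_{\hbar,2\pi\hbar p_l(a)}$. By density,
$$\|Q_\hbar(f)\|=\sup_{v\in\mathbb R^d}\|K_{\hbar,v}\|.$$
This also holds for $\hbar=0$, since $K_{0,v}$ is unitarily equivalent to multiplication by $f(\cdot,v)$.

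For $L\in\mathbb N$ let $\Pi_c$ be the projection onto the box $c+\{1,\dots,L\}^d$, and put
$$\beta_L(\hbar)=\sup_v\|\Pi_0K_{\hbar,v}\Pi_0\|.$$
The $h_b$ are Lipschitz, so $|\beta_L(\hbar)-\beta_L(\hbar')|\le CL|\hbar-\hbar'|$, with $C$ depending only on $f$.

Moving the box by $c$ amounts to replacing $v$ by $v+2\pi\hbar c$. Thus $\|\Pi_cK_{\hbar,v}\Pi_c\|\le\beta_L(\hbar)$ for all $c$. Since $\sum_c\Pi_c=L^d$, Cauchy–Schwarz gives
$$\Big\|L^{-d}\sum_c\Pi_cK_{\hbar,v}\Pi_c\Big\|\le\beta_L(\hbar).$$
This average is $K_{\hbar,v}$ with each $h_b$ multiplied by $\prod_i(1-|b_i|/L)_+$. It therefore lies within $L^{-1}\sum_b\|b\|_1\|h_b\|_\infty$ of $K_{\hbar,v}$. After enlarging $C$, we obtain
$$\beta_L(\hbar)\le\|Q_\hbar(f)\|\le\beta_L(\hbar)+C/L.$$
So $\hbar\mapsto\|Q_\hbar(f)\|$ is a uniform limit of continuous functions. ∎

**Remark 6.2.** Taking $L=\lceil|\hbar-\hbar'|^{-1/2}\rceil$ shows that $\hbar\mapsto\|Q_\hbar(f)\|$ is Hölder continuous with exponent $\frac12$.

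## References

- [ACDS] N. Azamov, A. Carey, P. Dodds, F. Sukochev, *Operator integrals, spectral shift, and spectral flow*, Canad. J. Math. 61 (2009).
- [AP] A. Aleksandrov, V. Peller, *Functions of self-adjoint operators under relatively bounded and relatively trace class perturbations*, preprint (2024).
- [BS] M. Birman, M. Solomyak, *Remarks on the spectral shift function*, J. Soviet Math. 3 (1975).
- [CC97] A. Chamseddine, A. Connes, *The spectral action principle*, Comm. Math. Phys. 186 (1997).
- [CC06] A. Connes, A. Chamseddine, *Inner fluctuations of the spectral action*, J. Geom. Phys. 57 (2006).
- [CNP] A. Chattopadhyay, T. van Nuland, C. Pradhan, *Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations*, arXiv:2404.18422.
- [Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).
- [CoCu] A. Connes, J. Cuntz, *Quasi homomorphismes, cohomologie cyclique et positivité*, Comm. Math. Phys. 114 (1988).
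- [CP] H. Cornean, R. Purice, *On the regularity of the Hausdorff distance between spectra of perturbed magnetic Hamiltonians*, arXiv:1202.5982.
- [Cu] J. Cuntz, *A new look at KK-theory*, K-Theory 1 (1987).
- [NS1] T. van Nuland, W. van Suijlekom, *Cyclic cocycles in the spectral action*, arXiv:2104.09899.
- [NS2] T. van Nuland, W. van Suijlekom, *Cyclic cocycles and one-loop corrections in the spectral action*, arXiv:2209.10094.
- [NSk] T. van Nuland, A. Skripka, *Spectral shift for relative Schatten class perturbations*, arXiv:2102.00090.
- [NSt] T. van Nuland, R. Stienstra, *Classical and quantised resolvent algebras for the cylinder*, arXiv:2003.13492.
- [PSS] D. Potapov, A. Skripka, F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013).
- [Q] D. Quillen, *Chern–Simons forms and cyclic cohomology*, in: The Interface of Mathematics and Particle Physics, Oxford, 1990.
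- [Ri] M. Rieffel, *Deformation quantization for actions of $\mathbb R^d$*, Mem. Amer. Math. Soc. 106 (1993).
- [Sk] A. Skripka, *Asymptotic expansions for trace functionals*, J. Funct. Anal. 266 (2014).
- [ST] A. Skripka, A. Tomskova, *Multilinear Operator Integrals*, Lecture Notes in Math. 2250, Springer, 2019.
- [vN] T. van Nuland, *C\*-algebraic results in the search for quantum gauge fields*, PhD thesis, arXiv:2212.06533.
- [vN2] T. van Nuland, *Strict deformation quantization of abelian lattice gauge fields*, arXiv:2110.02133.
- [vS] W. van Suijlekom, *Perturbations and operator trace functions*, arXiv:1012.3306.
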